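\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\title{Tight bounds for online Ramsey numbers\\ of ordered graphs versus paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the online Ramsey game for ordered graphs, Builder draws edges on $\mathbb N$ and Painter colors each one red or blue as it appears. The number $r_o(G,P_n)$ counts the turns that Builder needs to force a red copy of $G$ or a blue monotone path on $n$ vertices. Clemen, Heath and Lavrov proved that $r_o(G,P_n)\le \Delta kn\log_2 n$ when $G$ has $k$ vertices and maximum left degree $\Delta$.

We replace the factor $\log_2 n$ by $O(\log(2k/\Delta))$. In particular, $r_o(G,P_n)=O(k^2n)$ for all $G$ and $n$, and we show that this is the correct order for every dense $G$, including $K_k$. We also find the order of $r_o(G,P_n)$ for almost every ordering of any regular graph of degree at least $(\log_2k)^3$. Finally, we prove the conjecture of Clemen, Heath and Lavrov that $r_o(M,P_n)=n+O(1)$ for every intersection-free matching $M$.
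\end{abstract}

\section{Introduction}

Ramsey's theorem guarantees a red copy of a graph $G$ or a blue copy of a graph $H$ in every red-blue coloring of a large enough complete graph. The online Ramsey problem asks how many edges must be inspected before such a copy is found.

It is usually phrased as a game, which goes back to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}. In one turn, Builder chooses an edge on an infinite vertex set, and Painter makes it red or blue. Builder wins once there is a red $G$ or a blue $H$. The \emph{online Ramsey number} is the least number of turns in which Builder can win against every Painter.

\subsection{Ordered graphs}

An \emph{ordered graph} has a linearly ordered vertex set, which we picture from left to right, and copies of it must respect the order. We write $r_o(G,H)$ for the online Ramsey number of ordered graphs $G$ and $H$, with the game played on $\mathbb N$. We use the following notation.
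\begin{itemize}
\item $P_n$ is the path with vertices $v_1<\dots<v_n$ and edges $v_iv_{i+1}$, and $K_k$ is the complete graph on $k$ ordered vertices.
\item The \emph{maximum left degree} $\Delta^-(G)$ is the largest number of neighbors that a vertex of $G$ has to its left.
\item A matching is \emph{intersection-free} if it has no two edges $xz$ and $yw$ with $x<y<z<w$.
\end{itemize}
We always assume that $G$ has at least one edge and that $n\ge2$.

The case of two paths is an online form of the Erd\H os--Szekeres theorem~\cite{ESz}. It was studied by P\'erez-Gim\'enez, Pra\l{}at and West~\cite{PPW} and by Balogh, Clemen, Heath and Lavrov~\cite{BCHL}, who used binary search to prove that $r_o(P_k,P_n)=O(kn\log\min\{k,n\})$. Clemen, Heath and Lavrov~\cite{CHL} adapted this search to an arbitrary $k$-vertex ordered graph $G$ and obtained
\begin{equation}\label{eq:CHL}
    r_o(G,P_n)\le \Delta^-(G)\,k\,n\log_2 n .
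\end{equation}
When the vertices of $G$ split into three independent intervals, they also proved the bound $O(k^2n\log k)$. Their results place $r_o(K_k,P_n)$ between the orders $kn$ and $k^2n\log n$. Heath, King, McCourt, Sheats and Wisby~\cite{HKMSW} later gave bounds for other pairs of ordered graphs.

There is a parallel with sorting a poset that has $m$ elements and width $w$. There, Daskalakis, Karp, Mossel, Riesenfeld and Verbin~\cite{DKMRV} reduced the $O(wm\log m)$ comparisons of Faigle and Tur\'an~\cite{FT} to $O(m(w+\log m))$. Their argument depends on transitivity, which Painter is free to ignore.

\subsection{Our results}

Our main result replaces the logarithm in~\eqref{eq:CHL} by a factor that is independent of $n$ and is bounded for dense graphs.

\begin{theorem}\label{thm:upper}
If $G$ is an ordered graph with $k$ vertices and $\Delta=\Delta^-(G)$, then
\[
    r_o(G,P_n)\le \Delta k n\left(9\log_2\frac k\Delta+250\right)\le 250k^2n .
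\]
\end{theorem}

Reversing the order gives the same statement for right degrees. Theorem~\ref{thm:upper} also improves the $O(k^2n\log k)$ bound of~\cite{CHL} while dropping its hypothesis. It answers the question from~\cite{CHL} of which graphs $G$ make $r_o(G,P_n)$ linear in $n$: all of them do. The next theorem shows that the dependence on $k$ is best possible as well.

\begin{theorem}\label{thm:lower}
If $G$ has a subgraph of minimum degree $\delta$, then $r_o(G,P_n)\ge \delta^2n/100$.
\end{theorem}

A graph with $k$ vertices and $m$ edges has a subgraph of minimum degree at least $m/k$. Therefore $r_o(G,P_n)=\Theta(k^2n)$ for every ordered graph with $\Omega(k^2)$ edges. In particular, for all $k,n\ge2$,
\[
    \frac{(k-1)^2n}{100}\le r_o(K_k,P_n)\le 250k^2n .
\]

For much sparser graphs, we can still remove the logarithm if few of the edges are short. This is the case for a typical ordering.

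\begin{theorem}\label{thm:random}
There are absolute constants $c,C>0$ such that the following holds for all large $k$. Let $G$ be obtained by ordering the vertices of a $d$-regular graph on $k$ vertices uniformly at random, where $d\ge(\log_2k)^3$. Then with probability at least $1-1/k$,
\[
    c\,dkn\le r_o(G,P_n)\le C\,dkn \qquad\text{for all } n\ge2 .
\]
\end{theorem}

These results suggest removing the logarithm from~\eqref{eq:CHL} altogether.

\begin{question}\label{q:general}
Is $r_o(G,P_n)=O(\Delta^-(G)\,kn)$ for every ordered graph $G$ on $k$ vertices?
\end{question}

We do not settle Question~\ref{q:general} for all sparse graphs. In particular, for $G=P_k$, Theorem~\ref{thm:upper} gives only the known bound $O(kn\log k)$.

At the other extreme are the graphs against which Builder wastes only a bounded number of turns. Clemen, Heath and Lavrov conjectured that every intersection-free matching has this property, and proved it for a family that they called partial St.~Ives matchings. We prove the full conjecture.

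\begin{theorem}\label{thm:matching}
If $M$ is an intersection-free matching, then $r_o(M,P_n)\le n+c_M$, where $c_M$ depends only on $M$.
\end{theorem}

It is shown in~\cite[Section 4]{CHL} that $r_o(G,P_n)\ge\frac32(n-1)$ if two edges of $G$ share a vertex or cross. So an ordered graph $G$ without isolated vertices satisfies $r_o(G,P_n)=n+O(1)$ if and only if it is an intersection-free matching.

Section~\ref{section:general} contains the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}. In Section~\ref{section:random} we adapt both strategies to prove Theorem~\ref{thm:random}, and in Section~\ref{section:matchings} we prove Theorem~\ref{thm:matching}. We have not tried to optimize any constants.

\section[Results for general G]{Results for general $G$}
\label{section:general}

\subsection{The upper bound}

Let the vertices of $G$ be $1<\dots<k$, and let $\Delta=\Delta^-(G)$. Builder plays in \emph{rounds}. Each round introduces a new vertex $u$ to the right of all earlier ones, and Builder draws only edges from earlier vertices to $u$. If a required edge has already been drawn, Builder reads its color without using a turn. To simplify the counting, we let Builder complete the round in which the game is won.

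The \emph{height} $h(v)$ of a vertex $v$ is the largest number of edges in a blue monotone path ending at $v$. A \emph{prefix} is a possibly empty sequence $x_1<\dots<x_j$, with $j\le k$, such that $x_ix_{i'}$ is red whenever $ii'\in E(G)$ and $i,i'\le j$. At the start of a round the game is not yet won, so all heights are at most $n-2$ and all prefixes have fewer than $k$ vertices.

Let $Y$ be part of a given prefix $x_1,\dots,x_j$. To \emph{test} $u$ against $Y$, Builder draws $x_iu$ for each $x_i\in Y$ such that $i$ is adjacent to $j+1$ in $G$. This takes at most $\min\{\Delta,|Y|\}$ turns. We say that $u$ \emph{passes} $Y$ if all these edges are red, and \emph{fails} $Y$ otherwise. Two facts will be used throughout:
\begin{itemize}
\item If $u$ passes every part of the prefix, then $x_1,\dots,x_j,u$ is a prefix.
\item If $u$ fails $Y$ and all vertices of $Y$ have height at least $b$, then $h(u)\ge b+1$.
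\end{itemize}

At the start of each round, for each integer $b\ge0$, let $R_b$ be a longest prefix all of whose vertices have height at least $b$, and put $a(b)=|R_b|$. Then $a(b)$ is non-increasing in $b$, and it never decreases as the game goes on.

Keeping prefixes at every height, and placing $u$ among them by binary search, is the strategy of~\cite{CHL}, which builds on~\cite{BCHL}. Its logarithm arises because each of the $\log_2n$ tests may cost $\Delta$ turns. We will do most of the search with short final segments of auxiliary prefixes. Failing such a segment is conclusive, while passing it is only provisional, and Builder checks the provisional results at the end of the round. If one of them was misleading, then $u$ is added to the segment responsible. We will see that this cannot happen often.

Let $N$ be the least power of $2$ with $N\ge n$. All intervals in this subsection are intervals of integers. The \emph{width} of $I=[b,b')$ is
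\[
    w(I)=a(b)-a(b').
\]
Widths are nonnegative, and they add when an interval is partitioned. The \emph{dyadic} intervals $[i2^s,(i+1)2^s)\subseteq[0,N)$ form a binary tree whose root is $[0,N)$ and whose leaves are the singletons. The words parent, child and ancestor refer to this tree.

For each dyadic interval $I=[b,b')$, Builder keeps a prefix called the \emph{probe} of $I$. It is divided into two parts:
\begin{itemize}
\item an initial segment $S_I$, the \emph{stem}, whose vertices have height at least $b'$;
\item the remaining segment $T_I$, the \emph{tip}, whose vertices have height at least $b$.
\end{itemize}
All probes start out empty, and they change in two ways. First, if $u$ has passed both $S_I$ and $T_I$ and $h(u)\ge b$, then Builder may \emph{append} $u$ to $T_I$, which ends the round. Second, if $|T_I|>2w(I)$ at the start of a round, then Builder \emph{resets} the probe by taking $S_I=R_{b'}$ and $T_I=\varnothing$. Hence whenever a tip is tested,
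\begin{equation}\label{eq:tip}
    |T_I|\le 2w(I).
\end{equation}

\begin{claim}\label{claim:capacity}
Over the whole game, at most $2k$ vertices are appended to the tip of any one probe.
\end{claim}
\begin{proof}
The quantity $2|S_I|+|T_I|$ starts at $0$, never exceeds $2k$, and grows by $1$ whenever a vertex is appended. It suffices to check that a reset does not decrease it. All vertices of the probe have height at least $b$, so $a(b)\ge|S_I|+|T_I|$. If a reset takes place, then $2w(I)<|T_I|$, and therefore
\[
    2|R_{b'}|=2a(b)-2w(I)>2|S_I|+|T_I|. \qedhere
\]
\end{proof}

The provisional results of a round are recorded in a \emph{ladder ending at $c$}. This is a sequence of dyadic intervals
\[
    I_1=[c_1,c_2),\quad I_2=[c_2,c_3),\quad\dots,\quad I_r=[c_r,c_{r+1}),\qquad c_{r+1}=c,
\]
such that $h(u)\ge c_1$ and $u$ has passed the tips of $I_1,\dots,I_r$. We allow $r=0$, in which case the only requirement is that $h(u)\ge c$.

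The next claim finds a ladder cheaply. The only difficulty is that a long chain of nested intervals may all have large width. Builder avoids testing them, using an idea familiar from heavy-path decompositions of trees~\cite{ST}.

\begin{claim}\label{claim:ladder}
Suppose that $u$ has failed $T_I$, where $I=[b,b')$. By testing $u$ against tips of total size at most $8w(I)$, Builder can find a ladder ending at $b'$ such that the parents of its intervals form a chain of subintervals of $I$.
\end{claim}
\begin{proof}
We use induction on $|I|$. Since $u$ has failed $T_I$, we have $h(u)\ge b+1$, and $w(I)>0$ by~\eqref{eq:tip}. If $|I|=1$, then the empty ladder works and no tests are needed. Assume that $|I|>1$.

Call a dyadic subinterval of $I$ \emph{heavy} if it is not a singleton and its width exceeds $w(I)/2$. No two heavy intervals are disjoint, so they form a chain descending from $I$. Let $\mathcal F$ be the family of non-heavy children of heavy intervals. This family partitions $I$. Builder tests $u$ against the tips of all members of $\mathcal F$, which have total size at most $2w(I)$. If $u$ passes them all, then $\mathcal F$ is the required ladder.

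Otherwise, let $K$ be the highest member of $\mathcal F$ whose tip $u$ fails. Consider the proper ancestors of $K$ that are contained in $I$, and let $\mathcal U$ consist of those of their children that lie entirely above $K$. The family $\mathcal U$ partitions the part of $I$ above $K$, and every member of $\mathcal F$ above $K$ is contained in a member of $\mathcal U$. Builder tests $u$ against the tips of all members of $\mathcal U$, which again have total size at most $2w(I)$.

\textbf{Case 1: $u$ fails $T_U$ for some $U\in\mathcal U$.} Then $h(u)\ge\min U$. The members of $\mathcal F$ lying in or above $U$ partition $[\min U,b')$, and $u$ has passed their tips by the choice of $K$. So they form a ladder ending at $b'$. Their parents are heavy, and hence form a chain.

\textbf{Case 2: $u$ passes the tips of all members of $\mathcal U$.} Builder applies the induction hypothesis to $K$, and extends the resulting ladder by the members of $\mathcal U$. The parents of the first group of intervals form a chain inside $K$, and the parents of the second group contain $K$, so together they form a chain. If $K$ is a singleton, the induction requires no tests. Otherwise $w(K)\le w(I)/2$, because $K$ is not heavy. In either case, the tips tested have total size at most $2w(I)+2w(I)+4w(I)$.
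\end{proof}

A ladder given by Claim~\ref{claim:ladder} has at most two intervals of each size, since intervals of equal size in it have the same parent.

To finish a round, Builder tests stems. These tests are expensive, so we need their number to be small whenever $u$ ends up in a small interval. As in search problems with priced queries~\cite{CFGKRS}, Builder achieves this by trying the positions in order of increasing weight.

\begin{claim}\label{claim:finish}
Suppose that $u$ has passed $R_c$, and that Builder has a ladder ending at $c$ with at most four intervals of each size. Then Builder can reach one of the following outcomes.
\begin{enumerate}
\item[(i)] After at most $9$ further tests, $h(u)\ge c$. In this case $a(c)$ increases.
\item[(ii)] After at most $8s+9$ further tests, $u$ is appended to the tip of an interval of size $2^s$.
\end{enumerate}
\end{claim}
\begin{proof}
Let the ladder be $I_1,\dots,I_r$, with endpoints $c_1,\dots,c_{r+1}$ as above. Put $s_i=\log_2|I_i|$ for $1\le i\le r$, and $s_{r+1}=0$. The \emph{key} of an index $i\in\{1,\dots,r\}$ is $\min\{s_i,s_{i+1}\}$.

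Builder maintains indices $p<q$, initially $p=0$ and $q=r+1$. While $q>p+1$, Builder chooses an index $i$ with $p<i<q$ whose key is as small as possible, and tests $u$ against $S_{I_i}$. If $u$ fails, then $p$ is replaced by $i$; if $u$ passes, then $q$ is replaced by $i$.

At the end, $q=p+1$ and $h(u)\ge c_q$. For $p=0$ this is part of the definition of a ladder. For $p>0$ it holds because $u$ has failed $S_{I_p}$, whose vertices have height at least $c_{p+1}$. If $q=r+1$, then $R_c$ followed by $u$ is a prefix with all heights at least $c$, so $a(c)$ increases. If $q\le r$, then $u$ has passed both the stem and the tip of $I_q$, and Builder appends it to that tip.

It remains to count the tests. The keys of the tested indices form a non-decreasing sequence. The last index tested is the final value of $q$ or of $p=q-1$, and so its key is at most $s_q$. At most $4(s_q+1)$ intervals of the ladder have size at most $2^{s_q}$. Each of them accounts for at most two indices with key at most $s_q$, and $s_{r+1}$ accounts for at most one more. So there are at most $8s_q+9$ tests.
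\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each round has three steps.

\textbf{Step 1: reducing the width.} Divide the integers $b\in\{0,\dots,N\}$ into classes according to the value of $\lfloor a(b)/\Delta\rfloor$. There are at most $\lceil k/\Delta\rceil$ classes, and each is an interval. Let $z_1<\dots<z_m=N$ be their largest elements. The prefix $R_N$ is empty, so $u$ passes it. By binary search, Builder finds an index $i$ such that $u$ passes $R_{z_i}$, and either $i=1$ or $u$ fails $R_{z_{i-1}}$. This takes at most $\lceil\log_2m\rceil\le\log_2(k/\Delta)+1$ tests.

Let $b$ and $c=z_i$ be the smallest and largest elements of the $i$th class. Then $h(u)\ge b$, the vertex $u$ has passed $R_c$, and $w([b,c))<\Delta$.

\textbf{Step 2: finding a ladder.} Partition $[b,c)$ into maximal dyadic intervals; there are at most two of each size. Builder tests $u$ against all their tips. If $u$ passes them all, or if $b=c$, these intervals form a ladder ending at $c$. Otherwise, Builder applies Claim~\ref{claim:ladder} to the highest one whose tip $u$ fails, and extends the resulting ladder by the intervals of the partition above it. Either way, the result is a ladder ending at $c$ with at most four intervals of each size. By~\eqref{eq:tip} and Claim~\ref{claim:ladder}, this step takes at most $2\Delta+8\Delta$ turns.

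\textbf{Step 3: placing the vertex.} Builder applies Claim~\ref{claim:finish}.

We now count the rounds. In outcome (i) we have $c\le h(u)\le n-1$, and each $a(c)$ can increase at most $k$ times. So at most $kn$ rounds have outcome (i). There are $N/2^s\le 2n/2^s$ dyadic intervals of size $2^s$. By Claim~\ref{claim:capacity}, at most $4kn/2^s$ rounds have outcome (ii) with an interval of this size. Hence Builder wins within $kn+8kn=9kn$ rounds, and the total number of tests in Step~3 is at most
\begin{equation}\label{eq:stems}
    9kn+\sum_{s\ge0}\frac{4kn}{2^s}(8s+9)=145kn .
\end{equation}
Each test takes at most $\Delta$ turns, so the number of turns is at most
\[
    9kn\cdot\Delta\left(\log_2\frac k\Delta+11\right)+145\Delta kn
    =\Delta kn\left(9\log_2\frac k\Delta+244\right).
\]
The second inequality of the theorem follows from $\Delta\log_2(k/\Delta)\le(k-\Delta)\log_2e$.
\end{proof}

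\subsection{The lower bound}

Painter's strategy distinguishes the vertices whose degree has reached a threshold, a device also used in the unordered game~\cite{CFGH}. Here these vertices decide where Painter cuts the line into blocks.

\begin{lemma}\label{lemma:painter}
Let $t,\ell\ge1$ be integers, and let $A$ be a nonempty set of vertices of $G$. Call an edge of $G$ \emph{long} if at least $2\ell$ vertices of $A$ lie strictly between its endpoints. If every vertex of $A$ is incident to more than $t$ long edges, then $r_o(G,P_n)\ge t\ell n/2$.
\end{lemma}
\begin{proof}
A vertex of the board is \emph{busy} once it is incident to at least $t$ drawn edges. Painter maintains a partition of $\mathbb N$ into intervals called \emph{blocks}, starting with a single block. An edge is colored red if its endpoints are in the same block, and blue otherwise. After each turn, as long as some block contains at least $2\ell$ busy vertices, Painter splits it into two blocks with at least $\ell$ busy vertices each. So whenever an edge is drawn, every block has fewer than $2\ell$ busy vertices.

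Suppose that a red copy of $G$ appears, and identify $G$ with this copy. All vertices of $A$ eventually become busy; let $v$ be one that does so last. Just after that turn, $v$ is incident to exactly $t$ drawn edges, so some long edge at $v$ is drawn later. At that time there are at least $2\ell$ busy vertices between its endpoints. The endpoints are therefore in different blocks, and the edge is blue, a contradiction.

So the game can only end with a blue $P_n$. Blocks are never merged, and hence the vertices of this path lie in $n\ge2$ different blocks. Each of these blocks has at least $\ell$ busy vertices. Summing their degrees shows that at least $t\ell n/2$ edges have been drawn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Coloring every edge blue shows that $r_o(G,P_n)\ge n-1\ge n/2$, which is enough when $\delta\le7$. For $\delta\ge8$, let $A$ be the vertex set of the given subgraph, and put $\ell=\lfloor\delta/8\rfloor\ge\delta/16$. Each vertex of $A$ has at least $\delta$ neighbors in $A$, and at most $4\ell$ of the corresponding edges are not long. So Lemma~\ref{lemma:painter} applies with $t=\delta-4\ell-1\ge3\delta/8$, and gives $r_o(G,P_n)\ge3\delta^2n/256\ge\delta^2n/100$.
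\end{proof}

\section{Results for randomly ordered graphs}
\label{section:random}

Testing $u$ against a tip involves only short edges of $G$. When these are scarce, Builder can skip Step~1, which is the only source of the logarithm in Theorem~\ref{thm:upper}.

\begin{lemma}\label{lemma:spread}
Let $G$ have $k$ vertices, and let $\rho,D\ge0$. Suppose that for every $x\ge1$, each vertex of $G$ has at most $\rho x+D$ neighbors among the $x$ vertices immediately preceding it. Then
\[
    r_o(G,P_n)=O\bigl(kn(\rho k+D\log^2k)\bigr),
\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
We keep the notation of Section~\ref{section:general}. By hypothesis, every test takes at most $\rho k+D$ turns, and a test against a tip $T$ takes at most $\rho|T|+D$ turns. To control the number of tips tested, Builder uses a tree of intervals of depth $O(\log k)$. If $N\le2k^3$, this is the tree of dyadic intervals, and we call all its nodes \emph{permanent}.

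If $N>2k^3$, fix a power of two $H$ with $k^3\le H<2k^3$, and call the dyadic intervals of size $H$ \emph{windows}. Fewer than $k$ windows have positive width. These windows, together with the maximal runs of windows of width zero, cut $[0,N)$ into fewer than $2k$ pieces. Take a balanced binary tree whose leaves are these pieces in order, and identify each node with the union of the pieces below it. Beneath each window of positive width, attach the tree of its dyadic subintervals. The resulting tree has depth $O(\log k)$, and each leaf is a singleton or has width zero.

The dyadic subintervals of windows of positive width are the \emph{permanent} nodes. Their probes are kept and reset as before, even while they are absent from the tree. The other nodes, of which there are fewer than $4k$, are \emph{temporary}. Builder rebuilds the tree at the start of a round whenever $a(b)$ has changed for some multiple $b$ of $H$. After each rebuilding the temporary nodes receive new empty probes, which then obey the usual rules. The tree is built at most $1+(k-1)N/H\le kN/H$ times. By Claim~\ref{claim:capacity}, the total number of vertices appended at temporary nodes is at most
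\begin{equation}\label{eq:temporary}
    \frac{kN}{H}\cdot4k\cdot2k\le8N .
\end{equation}

Claim~\ref{claim:ladder} and its proof remain valid with nodes of the current tree in place of dyadic intervals. Indeed, a node that is heavy, or whose tip $u$ has failed, has positive width, so it has two children unless it is a singleton. Each step of the induction tests $O(\log k)$ tips. There are $O(\log k)$ steps, since the width is a positive integer less than $k$ that is at least halved each time the induction passes to a non-singleton.

In each round, Builder first tests $u$ against the tip of the root $[0,N)$. If $u$ passes, then the root alone is a ladder ending at $N$. If $u$ fails, Claim~\ref{claim:ladder} provides such a ladder. In all, $O(\log^2k)$ tips of total size at most $10k$ are tested, which takes $O(\rho k+D\log^2k)$ turns. The ladder has $O(\log k)$ members.

Builder then runs the search from the proof of Claim~\ref{claim:finish} with $c=N$. Since $h(u)<N$, this search always ends by appending $u$ to a tip. If it ends at a permanent node of size $2^s$, then it uses $O(s+1)$ tests. For the dyadic tree, this is Claim~\ref{claim:finish}. For the modified tree and $2^s<H$, the same count applies, because all nodes of size less than $H$ are dyadic and the ladder has at most two of each such size. For $2^s=H$, it is enough that the ladder has $O(\log k)$ members.

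As in~\eqref{eq:stems}, it follows that $O(kn)$ rounds end at permanent nodes, and that these rounds use $O(kn)$ stem tests in total. By~\eqref{eq:temporary}, only $O(n)$ rounds end at temporary nodes, and each uses $O(\log k)$ stem tests. So there are $O(kn)$ rounds and $O(kn)$ stem tests altogether, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix a vertex $v$ and an integer $1\le x\le k$. Let $Z(v,x)$ be the number of neighbors of $v$ whose position differs from that of $v$ by at most $x$, and put
\[
    j=\left\lceil\frac{12dx}{k-1}+3\log_2k\right\rceil .
\]
Given the position of $v$, any $j$ specified vertices all land this close to $v$ with probability at most $(2x/(k-1))^j$. Hence
\[
    \Pr[Z(v,x)\ge j]\le\binom dj\left(\frac{2x}{k-1}\right)^j\le\left(\frac{2edx}{(k-1)j}\right)^j\le2^{-j}\le k^{-3}.
\]
By the union bound, with probability at least $1-1/k$ we have
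\begin{equation}\label{eq:spread}
    Z(v,x)\le\frac{12dx}{k-1}+3\log_2k\qquad\text{for all $v$ and $x$.}
\end{equation}
Assume that~\eqref{eq:spread} holds. Lemma~\ref{lemma:spread}, with $\rho=12d/(k-1)$ and $D=3\log_2k$, gives
\[
    r_o(G,P_n)=O\bigl(kn(d+\log^3k)\bigr)=O(dkn).
\]

For the lower bound, take $A=V(G)$ and $\ell=\lfloor k/100\rfloor$ in Lemma~\ref{lemma:painter}. For large $k$, inequality~\eqref{eq:spread} shows that $Z(v,2\ell)\le d/3$, so every vertex is incident to at least $2d/3$ long edges. We may therefore take $t=\lfloor d/2\rfloor$, and we obtain $r_o(G,P_n)=\Omega(dkn)$.
\end{proof}

\section{Results for matchings}
\label{section:matchings}

Following~\cite{CHL}, define the \emph{St.~Ives matchings} recursively: $S_0$ is a single edge, and $S_t$ consists of two copies of $S_{t-1}$, one entirely to the left of the other, together with an edge enclosing both. Every intersection-free matching with $t$ edges is contained in $S_t$~\cite[Section 1.2]{CHL}.

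Fix an intersection-free matching $M$ with vertices $1<\dots<m$. It is convenient to play on $\mathbb Q$. This makes no difference: a strategy that wins within a fixed number of turns uses only finitely many rationals over all its possible plays, and these can be scaled and shifted into $\mathbb N$.

Builder keeps track of one blue monotone path $P$. The \emph{waste} is the number of drawn edges that are not on $P$. We call a procedure \emph{cheap} if, throughout the procedure, the increase in the waste is bounded by a constant that depends neither on $n$ nor on the starting position. Every procedure stops as soon as there is a red $M$ or a blue $P_n$, and its stated outcome applies only if this does not happen. For example, by Theorem~\ref{thm:upper}, for any fixed $q$, Builder can cheaply build a blue $P_q$ on new vertices inside any given open interval.

We say that an open interval \emph{holds $q$ vertices} if it contains the last $q$ vertices of $P$. Our first claim lets Builder move the end of $P$ underneath a red edge. Its argument comes from the treatment of partial St.~Ives matchings in~\cite{CHL}.

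\begin{claim}\label{claim:enter}
Let $q\ge1$. If an open interval $W$ holds $q+1$ vertices, then Builder can cheaply obtain a red edge $xy$ with $x,y\in W$ such that $(x,y)$ holds $q$ vertices.
\end{claim}
\begin{proof}
Builder repeatedly joins the last vertex of $P$ to a new vertex of $W$ on its right, and extends $P$ whenever the edge is blue. This creates no waste, and it cannot continue forever without producing a blue $P_n$. So eventually there is a red edge $vw$, where $v$ is the last vertex of $P$.

Builder now builds a blue $q$-vertex path $Q$ inside $(v,w)$. Let $z'$ be its first vertex, and let $z$ be the vertex of $P$ that immediately precedes the last $q$ vertices. Builder draws $zz'$. If it is red, then $(z,z')$ holds $q$ vertices. If it is blue, then Builder replaces the last $q$ vertices of $P$ by $Q$, after which $(v,w)$ holds $q$ vertices.
\end{proof}

Call an ordered graph $F$ \emph{forcible} if for every $q\ge1$ there are a number $p$ and a cheap procedure with the following effect: starting from any open interval $W$ that holds $p$ vertices, it ends with a red copy of $F$ inside $W$ and with $W$ holding $q$ vertices.

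This definition allows the end of $P$ to be trapped underneath the red copy of $F$. The new ingredient is that Builder can always get out, because the red edges from sufficiently many failed attempts contain $M$.

\begin{claim}\label{claim:leave}
Let $F$ be forcible and let $q\ge1$. There is a number $p$ such that, if an open interval $(\alpha,\beta)$ holds $p$ vertices, then Builder can cheaply obtain a red copy of $F$ inside $(\alpha,\beta)$ whose last vertex $\gamma$ has the property that $(\gamma,\beta)$ holds $q$ vertices.
\end{claim}
\begin{proof}
Put $p_0=1$. For $1\le i\le m$, let $p_i$ be the number given by the forcibility of $F$ with $p_{i-1}+1$ in place of $q$. We take $p=p_m$ and set $x_{m+1}=\beta$.

Builder makes attempts numbered $i=m,m-1,\dots,1$. At the start of attempt $i$, the interval $(\alpha,x_{i+1})$ holds $p_i$ vertices. The attempt goes as follows.
\begin{enumerate}
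\item Builder obtains a red copy $F_i$ of $F$ inside $(\alpha,x_{i+1})$, after which this interval holds $p_{i-1}+1$ vertices. Let $x_i$ be the last vertex of $P$.
\item Builder builds a blue $q$-vertex path $Q_i$ to the right of both $x_i$ and $F_i$, and to the left of $x_{i+1}$. Let $y_i$ be its first vertex.
\item Builder draws the edges $x_iy_j$ for all $j$ with $i\le j\le m$.
\end{enumerate}
Each of the paths $Q_i,\dots,Q_m$ lies to the right of $x_i$ and $F_i$, and to the left of $\beta$. So if some edge $x_iy_j$ is blue, Builder extends $P$ by $Q_j$ and is done, with $F_i$ as the required copy. Otherwise, Builder removes $x_i$ from $P$. Then $(\alpha,x_i)$ holds $p_{i-1}$ vertices, as the next attempt requires. There are at most $m$ attempts and each is cheap, so the whole procedure is cheap.

Suppose that all $m$ attempts fail. Then
\[
    x_1<y_1<x_2<y_2<\dots<x_m<y_m ,
\]
and $x_iy_j$ is red whenever $i\le j$. Send a vertex $i$ of $M$ to $x_i$ if it is the left endpoint of its edge, and to $y_i$ if it is the right endpoint. This map preserves the order and sends every edge of $M$ to a red edge, so Builder has already won.
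\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
We show by induction that every $S_t$ is forcible. For $t=0$, this follows from Claim~\ref{claim:enter}.

Suppose that $S_{t-1}$ is forcible, and let $q\ge1$. Let $p'$ be given by the forcibility of $S_{t-1}$ for this $q$. Let $p''$ be given by Claim~\ref{claim:leave} for $F=S_{t-1}$, with $p'$ in place of $q$. If $W$ holds $p''+1$ vertices, then Builder proceeds in three cheap steps.
\begin{enumerate}
\item By Claim~\ref{claim:enter}, Builder obtains a red edge $xy$ in $W$ such that $(x,y)$ holds $p''$ vertices.
\item By Claim~\ref{claim:leave}, Builder obtains a red $S_{t-1}$ inside $(x,y)$, with last vertex $\gamma$, such that $(\gamma,y)$ holds $p'$ vertices.
\item Builder obtains a second red $S_{t-1}$ inside $(\gamma,y)$, after which this interval holds $q$ vertices.
\end{enumerate}
The two copies and the edge $xy$ form a red $S_t$ inside $W$, and $W$ holds $q$ vertices. This completes the induction.

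Now choose $t$ such that $S_t$ contains $M$, and let $p$ be given by the forcibility of $S_t$ with $q=1$. Builder builds a blue $P_p$, takes it as $P$, and runs the procedure for $S_t$ with $W=\mathbb Q$. A red $S_t$ contains a red $M$, so Builder wins during this process, and the waste never exceeds a constant $c_M$. Before the last turn, $P$ has at most $n-2$ edges. Hence the game lasts at most $n-1+c_M$ turns.
\end{proof}

\end{document}
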